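\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Slowest Quasinormal Mode of the Schwarzschild Black Hole Surrounded by Perfect Fluid Dark Matter and Quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
WKB calculations suggest that perfect fluid dark matter (PFDM) makes scalar perturbations of a Schwarzschild black hole in quintessence decay faster. We show that, for weak quintessence, the slowest decay is set by a mode which those calculations do not contain. For every state parameter $-1<\omega_q<-1/3$ and any finite range of multipoles, we prove that the least damped mode does not oscillate. To leading order its rate lies between $\kappa_c$ and $3\kappa_c/2$, where $\kappa_c$ is the surface gravity of the cosmological horizon. It is a monopole for $\omega_q>-2/3$ and a dipole for $\omega_q<-2/3$. We derive its leading dependence on the dark matter parameter $\alpha$. A positive $\alpha$ slows the decay for all $\omega_q\le-2/3$ and for $\omega_q\ge-0.35$, and accelerates it for $-2/3<\omega_q\le-1/2$. Measured in units of $\kappa_c$, the rate is lowered for every $\omega_q$. At $\omega_q=-2/3$ we obtain the leading terms in closed form, and dark matter of either sign slows the decay.
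\end{abstract}

\section{Introduction}

Most of the energy in the universe belongs to a dark sector, known to us through galactic rotation curves \cite{Rubin} and the accelerated expansion \cite{Riess}. Two simple models describe how this sector may deform a black hole. In the perfect fluid dark matter (PFDM) model the metric function acquires a logarithmic term \cite{KiselevDM,Li,Xu}. In Kiselev's quintessence model it acquires a growing power of the radius, which produces a cosmological horizon \cite{Kiselev}. Despite their names, both sources are anisotropic effective fluids \cite{Visser,Dogan}.

Quinormal frequencies provide a way to compare these environments, since their imaginary parts fix how quickly a perturbation disappears \cite{Review}. Hamil and L\"utf\"uo\u{g}lu studied the black hole carrying both terms \cite{HL}. Using the WKB and Mashhoon approximations, they found that the damping grows with the PFDM parameter, and concluded that dark matter speeds up the decay. Gurtas Dogan et al.\ recently found the same trend for a charged extension with a string cloud, and checked it in the time domain \cite{Dogan}. Without quintessence, Jusufi observed that the frequencies turn around at a finite PFDM parameter \cite{Jusufi}, and later work found such a turning point for the damping too \cite{Becar,Feng}. All these results concern the oscillating modes of the photon sphere.

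A cosmological horizon can support a second, non-oscillating family. For de Sitter asymptotics this family is well known \cite{Brady,Cardoso,KZ1,KZ2}. The results closest to ours are those of Hintz and Xie \cite{HX} and Hintz \cite{Hintz}, who proved that the low-lying modes of small de Sitter black holes converge to the explicitly known modes of empty de Sitter space. For quintessence much less is available. Varghese and Kuriakose evolved late-time tails numerically at special state parameters \cite{VK}, and de Oliveira and Schmidt studied polynomial Heun solutions at $\omega_q=-2/3$ \cite{OS}. At general $\omega_q$ the empty background has no known closed-form spectrum. To our knowledge, neither its slowest mode nor the effect of PFDM on that mode has been determined.

The aim of this paper is to answer both questions analytically for weak quintessence and the whole range $-1<\omega_q<-1/3$. The main result is Eq.~\eqref{main} together with Table~\ref{tab}. We borrow the two-scale limit from \cite{HX}, and the idea of differentiating at the horizon to reach more strongly damped modes from \cite{Warnick}. In place of an explicit spectrum we use positivity and comparison arguments. The paper is arranged as follows. Sec.~\ref{s2} introduces the metric and the mode problem. Sec.~\ref{s3} finds the slowest mode of the quintessence background, and Sec.~\ref{s4} determines how it responds to dark matter. Sec.~\ref{s5} transfers these results to the black hole, and Sec.~\ref{s6} concludes. We set $G=c=1$.

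\section{Black Hole Solution}\label{s2}

We consider the metric of \cite{HL},
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{\alpha}{r}\ln\frac{r}{|\alpha|}-\sigma r^{\beta},
\end{equation}
where $\beta=-1-3\omega_q\in(0,2)$, $M>0$, $\sigma>0$ and $\alpha>-2M$. The PFDM density is $-\alpha/8\pi r^3$, so we allow both signs of $\alpha$. We keep $M$, $\alpha$ and $\beta$ fixed and take $\sigma$ small. It is convenient to define
\begin{equation}
r_0=\sigma^{-1/\beta},\qquad \eta=\frac{M}{r_0},\qquad \bar\alpha=\frac{\alpha}{M},\qquad
\epsilon=\frac{1}{r_0}\Big(\alpha\ln\frac{r_0}{|\alpha|}-2M\Big).
\end{equation}
We measure $r$ and $t$ in units of $r_0$ until Sec.~\ref{s53}. With $\rho=r/\eta$, the metric function has the two forms
\begin{equation}\label{two}
f=1-r^\beta+\frac{\epsilon+\eta\bar\alpha\ln r}{r}=f_\infty(\rho)-\eta^\beta\rho^\beta,\qquad
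f_\infty=1-\frac2\rho+\frac{\bar\alpha}{\rho}\ln\frac{\rho}{|\bar\alpha|}.
\end{equation}
The function $\rho f_\infty$ increases for $\rho>\max(0,-\bar\alpha)$ and starts there from a negative value. Hence, for small $\eta$, $f$ is positive between two simple zeros $r_h\sim\eta$ and $r_c=1+\epsilon/\beta+O(\eta)$. Their surface gravities are $\kappa_h\sim1/\eta$ and
\begin{equation}\label{kc}
\kappa_c=\tfrac12\beta\,[1+\epsilon+O(\eta)].
\end{equation}

Next, we write a massless scalar field as $e^{-\lambda t}Y_{\ell m}\psi(r)/r$. The usual frequency is $\omega=-i\lambda$, so $\Rea\lambda$ is the damping rate. With $dr_*=dr/f$ and $L=\ell(\ell+1)$, the radial equation is
\begin{equation}\label{rad}
\frac{d^2\psi}{dr_*^2}=(\lambda^2+fU)\psi,\qquad U=\frac{L}{r^2}+\frac{f'}{r}.
\end{equation}
A quasinormal mode is a solution regular on both future horizons. This means that $e^{\lambda r_*}\psi$ is analytic at $r_h$, and that $\Psi=e^{-\lambda r_*}\psi$ is analytic at $r_c$. The latter function obeys
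\begin{equation}\label{Psi}
(f\Psi')'+2\lambda\Psi'=U\Psi,
\end{equation}
whose Frobenius exponents at $r_c$ are $0$ and $\lambda/\kappa_c$. We write $\mu=e^{2\lambda r_*}$, and a dot denotes $r\,d/dr$.

There are no growing modes. Indeed, for $\Rea\lambda<0$ the function $\phi=\psi/r$ satisfies
$\int(r^2f|\phi'|^2+L|\phi|^2+\lambda^2r^2|\phi|^2/f)\,dr=0$, which would make $\lambda$ imaginary. The constant field is a mode with $\ell=\lambda=0$. We discard it, fix any $\ell_{\max}\ge1$, and define
\begin{equation}
\gamma=\inf\{\Rea\lambda:\ \text{nonconstant modes with }\ell\le\ell_{\max}\}.
\end{equation}

\section{Modes of the Quintessence Background}\label{s3}

In this section and the next we take $f=1-r^\beta$ on $0<r<1$, with horizon surface gravity $\beta/2$. The condition at $r_h$ is replaced by $\psi\sim r^{\ell+1}$ at the origin.

\subsection{Monopole and dipole}

For $\ell=1$ we set $A=r\Psi$. For $\ell=0$ and $\lambda\ne0$ we set $A=e^{-\lambda r_*}r^2f\phi'$; this map is invertible, because $fA'+\lambda A=\lambda^2r\Psi$. In both cases $A\sim r^3$ at the origin, and the mode condition is that $A$ be analytic at the horizon. For any $f$, Eq.~\eqref{Psi} gives
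\begin{equation}\label{A}
rfA''+(rf'-2f)A'+2\lambda(rA'-A)+\frac{2\ell}{r}(f-1-rf')A=0 .
\end{equation}
We differentiate once and put $B=A''/r$. On the background we find
\begin{equation}\label{B}
(\mu f^2B)'=-\mu f\,r^{\beta-3}\Big(c_\ell A'+d_\ell\frac Ar\Big),
\end{equation}
where
\begin{equation}
c_0=\beta(2-\beta),\quad d_0=0,\qquad c_1=-\beta^2+4\beta-2,\quad d_1=2(\beta-1)^2 .
\end{equation}
For $\Rea\lambda<\beta$ the factor $\mu f^2$ vanishes at $r=1$. A mode therefore satisfies $B=T_\lambda B$, with
\begin{equation}
T_\lambda B(r)=\frac{1}{(\mu f^2)(r)}\int_r^1\mu f\,s^{\beta-3}\Big(c_\ell A'+d_\ell\frac As\Big)ds,\qquad
A(s)=\int_0^s(s-u)\,uB(u)\,du .
\end{equation}
Conversely, for real $0<\lambda<\beta$, a continuous fixed point gives a mode. Eq.~\eqref{A} follows by integrating Eq.~\eqref{B} from the origin, and $A$ is analytic at $r=1$ because the other Frobenius solution is not $C^2$ there.

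The operator $T_\lambda$ is compact on $C[0,1]$ by the Arzel\`a--Ascoli theorem. Consider now the monopole for any $\beta$, or the dipole for $\beta\ge1$. Then $c_\ell>0$, and for real $a<\beta$ the operator $T_a$ maps nonzero nonnegative functions to strictly positive ones. By the Krein--Rutman theorem \cite{Deimling}, its spectral radius $\varrho(a)$ is a simple eigenvalue, with a strictly positive eigenfunction and a strictly positive left eigenfunctional. The kernel increases with $a$, so $\varrho$ is continuous and strictly increasing. Acting on the constant function, we get
\begin{equation}\label{test}
T_a1-1=\frac{1}{6\mu f^2}\int_r^1\mu f\,\big[(3c_\ell+d_\ell-12\beta)s^{\beta-1}+12a\big]ds .
\end{equation}
Here $3c_\ell+d_\ell-12\beta$ equals $-3\beta(2+\beta)$ for $\ell=0$ and $-(2+\beta)^2$ for $\ell=1$. Thus $\varrho(0)<1$. As $a\to\beta$ we have $T_a1\ge\text{const}/(\beta-a)$, so $\varrho\to\infty$. There is therefore a unique $\lambda_\ell\in(0,\beta)$ with $\varrho(\lambda_\ell)=1$. It is a purely damped mode with $A''>0$.

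No other mode of the same multipole is as slow, apart from the constant. If $B=T_\lambda B$ with $a=\Rea\lambda\le\lambda_\ell$, then $|B|\le T_a|B|$. Pairing with the left eigenfunctional gives $a=\lambda_\ell$ and $|B|=T_a|B|$. This equality requires $\mu$ to have constant phase, so $\lambda$ is real.

We draw three more consequences from Eq.~\eqref{test} at $a=3\beta/4$.
\begin{itemize}
\item For $\beta=1$ the bracket vanishes. Hence $\lambda_0=\lambda_1=3/4$, with $A=r^3$.
\item For $\beta>1$ and $\ell=1$ the bracket is positive, since $9\beta>(2+\beta)^2$. Hence $\lambda_1<3\beta/4$.
\item For $1/2\le\beta<1$ and $\ell=1$ we replace $c_1$ by $|c_1|$. The bracket is then at most $3|c_1|+d_1-3\beta$. This equals $-(1-\beta)(4-\beta)$ or $5\beta^2-19\beta+8$, according to the sign of $c_1$, and is negative in both cases. Hence $\|T_\lambda\|<1$, and there is no dipole mode with $\Rea\lambda\le3\beta/4$.
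\end{itemize}

\subsection{Bounds on the damping rates}\label{s32}

From now until Sec.~\ref{s33}, $\lambda$ stands for $\lambda_\ell$ and $k=2\lambda/\beta$. We define $y=rA'/A-2$, which exceeds $-1$ because $A''>0$. Eq.~\eqref{A} becomes
\begin{equation}\label{Ric}
f(\dot y+y^2+y)+\dot fy+2\lambda r(1+y)=\Lambda,\qquad
\Lambda=\begin{cases}2f-2\dot f,&\ell=0,\\ 2,&\ell=1.\end{cases}
\end{equation}
Evaluating it at the horizon, with $y_1=y(1)$, we find
\begin{equation}\label{hor}
2\lambda(1+y_1)=\beta(2+y_1)\quad(\ell=0),\qquad 2\lambda(1+y_1)=2+\beta y_1\quad(\ell=1).
\end{equation}
In particular $1<k<2$.

Let $\tilde y=r\tilde A'/\tilde A-2$ be a smooth trial function with $\tilde y(0)>-2$. Let $S$ be its residual, that is, the left side of Eq.~\eqref{Ric} minus the right side. Then
\begin{equation}\label{cmp}
\big[\mu fA\tilde Ar^{-3}(y-\tilde y)\big]'=-\mu A\tilde Ar^{-4}S .
\end{equation}
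The bracket vanishes at $r=0$. If $\tilde y(1)=y_1$ it also vanishes at $r=1$, since $k<2$. In that case $S$ must change sign or vanish identically. If $S$ changes sign exactly once, from $+$ to $-$, then $y\le\tilde y$; the opposite order gives $y\ge\tilde y$.

For $\beta\ne1$ we choose $\tilde y=y_1$. The residual is
\begin{equation}
S=(y_1+2)(y_1-1)+2\lambda(1+y_1)r-C_1r^\beta,
\end{equation}
with $C_1$ fixed by $S(1)=0$. Descartes' rule of signs holds for real exponents \cite{PS}. Since $S$ also changes sign in $(0,1)$, it has exactly two simple positive zeros, and its coefficients alternate. The coefficient of $r$ is positive. We conclude that
\begin{equation}\label{pat}
\beta<1:\ \ y_1>1,\ \ S'(1)>0,\ \ y\le y_1;\qquad
\beta>1:\ \ y_1<1,\ \ C_1>0,\ \ S'(1)<0,\ \ y\ge y_1 .
\end{equation}
For the monopole, $S'(1)=\beta(y_1+2)(2-\beta-y_1)$. Eq.~\eqref{hor} then gives
\begin{equation}\label{b0}
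\frac{4-\beta}{3-\beta}<k<\frac32\quad(\beta<1),\qquad k>\frac32\quad(\beta>1).
\end{equation}
For $\beta<1$, the trial function $\tilde y=1$ has $S=4\lambda r-3\beta r^\beta<0$. Integrating Eq.~\eqref{cmp} from the origin shows that the monopole also has $y\ge1$.

For the dipole with $\beta>1$, we have $C_1=y_1(y_1+1+\beta)$ and $S'(1)=2-\beta y_1^2-\beta^2y_1$. Hence $y_1>0$ and $2y_1^2+4y_1>2$, so that
\begin{equation}\label{b1}
\frac14<y_1<1,\qquad \frac{2+\beta}{4}<\lambda_1<1 .
\end{equation}

We shall need a sharper dipole bound. Put $v=1/y_1$, $b=v-1$ and $\delta=2-\beta$, so that $2\lambda=(2v+\beta)/(1+v)$. We claim that
\begin{equation}\label{Q}
Q\equiv\beta^2+(\beta^2-2\beta+2)v-2v^2<0 .
\end{equation}
The trial function $\tilde y=1/(1+br)$ has $\tilde y(1)=y_1$ and $S=r\Gamma/(1+br)^2$, where
\begin{equation}
\Gamma=4(\lambda-b)+(6\lambda b-2b^2)r+2\lambda b^2r^2-r^{\beta-1}(2+\beta+\beta br).
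\end{equation}
We replace the concave function $r^{\beta-1}$ by its tangent $2-\beta+(\beta-1)r$. This gives a quadratic polynomial $\Gamma_0\le\Gamma$ with $\Gamma_0(1)=0$ and
\begin{equation}
(1+v)\Gamma_0(0)=2Q+\delta(\beta-\delta v),\qquad
-(1+v)\Gamma_0'(1)=(1+v)Q+\delta(\beta-\delta v).
\end{equation}
As a function of $v$, $Q$ is concave, positive at $v=0$, and equal to $-\beta(\beta-1)\delta$ at $v=\beta$. So $Q\ge0$ would imply $v<\beta$, and both right sides would be positive. Then $\Gamma_0=(1-r)[(1-r)\Gamma_0(0)-r\Gamma_0'(1)]$ would be positive on $(0,1)$, and $S$ could not change sign. This proves Eq.~\eqref{Q}.

\subsection{Remaining multipoles}\label{s33}

We now exclude modes with $a=\Rea\lambda\le\min(1,3\beta/4)$ in two cases: $\ell\ge2$ for any $\beta$, and $\ell=1$ for $\beta\le1/2$. In this subsection primes denote derivatives with respect to $z=1/r$. With $F=z^2-z^{2-\beta}$ and $\chi=\Psi'$, Eq.~\eqref{Psi} reads
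\begin{equation}
(F\chi)'-2\lambda\chi=(L-\beta z^{-\beta})\Psi .
\end{equation}
In particular, $(\beta-2\lambda)\chi(1)=(L-\beta)\Psi(1)$. One differentiation gives
\begin{equation}
F\chi''+2(F'-\lambda)\chi'+(2-L+c_1z^{-\beta})\chi=\beta^2z^{-\beta-1}\Psi .
\end{equation}
We multiply by $z^{2+\beta}\bar\chi'$, take the real part, and integrate over $(1,\infty)$. Since $\Psi\sim z^{-\ell-1}$, there is no contribution from infinity. We obtain
\begin{equation}\label{en}
\int z^{2+\beta}h\,|\chi'|^2dz+\int\Big[(L-2)\Big(1+\frac\beta2\Big)z^{1+\beta}+d_1z\Big]|\chi|^2dz+J|\chi(1)|^2=\frac{\beta^2}{2}|\Psi(1)|^2,
\end{equation}
where
\begin{equation}
h=\Big(2-\frac\beta2\Big)z-2(1-\beta)z^{1-\beta}-2a,\qquad
J=\frac{L-2-c_1}{2}-\frac{\beta^2(2a-\beta)}{L-\beta}.
\end{equation}
The function $h$ is convex, with $h(1)\ge0$ and $h'(1)=\beta(7/2-2\beta)$. So $h\ge0$ for $\beta\le7/4$. For $\beta>7/4$ we have $h\ge z+3/(2z)-2>0$.

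For $\ell\ge2$ we have $J\ge1-\beta^2(2-\beta)/4>0$. The Cauchy--Schwarz inequality bounds the right side of Eq.~\eqref{en} by $(\beta/2)\int z^{1+\beta}|\chi|^2dz$. This is smaller than the second term on the left unless $\Psi=0$.

For $\ell=1$ and $\beta\le1/2$ we have $J\ge1/8-1/24>0$ and $h\ge5\beta(z-1)/2$. Since $\Psi(1)=\int(z-1)\chi'dz$, the right side is at most $(\beta/2)\int z^{2+\beta}(z-1)|\chi'|^2dz$. This is smaller than the first term on the left unless $\Psi=0$.

We conclude that the slowest nonconstant mode of the background, among all multipoles, has the real rate
\begin{equation}\label{lstar}
\lambda_*=\lambda_0\quad(\beta<1),\qquad \lambda_*=\lambda_0=\lambda_1=\tfrac34\quad(\beta=1),\qquad \lambda_*=\lambda_1\quad(\beta>1).
\end{equation}
Every other nonconstant mode has $\Rea\lambda>\lambda_*$.

\section{Impact of the Dark Matter}\label{s4}

\subsection{Response coefficient}

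By Eq.~\eqref{two}, the leading correction to the background is $\epsilon/r$ when $\alpha\ne0$. We compute its effect on $\lambda=\lambda_\ell$ by varying the logarithmic derivative, in the spirit of \cite{Leung}. We define
\begin{equation}
w=\frac{\mu A^2}{r^4},\qquad \langle Z\rangle=-\,\text{f.p.}\!\int_0^1wZ\,dr ,
\end{equation}
where f.p.\ is Hadamard's finite part at $r=1$. There $w\sim(1-r)^{-k}$ with $1<k<2$, so the integral is an ordinary one when $Z(1)=0$.

Let $f$, $y$ and $\lambda$ have first variations $g$, $u$ and $s[g]$. Eq.~\eqref{Ric} gives
\begin{equation}\label{lin}
\mathcal Nu+E_g+2s[g]\,r(1+y)=0,\qquad \mathcal Nu=\frac{(rfwu)'}{w},
\end{equation}
with
\begin{equation}
E_g=g(\dot y+y^2+y)+\dot gy-2(1-\ell)(g-\dot g).
\end{equation}
If $u$ is analytic at $r=1$ and $O(1/r)$ at the origin, then $\langle\mathcal Nu\rangle=0$. Therefore
\begin{equation}\label{resp}
N\,s[g]=-\langle E_g\rangle,\qquad N=\langle2r(1+y)\rangle .
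\end{equation}

We first show that $N>0$. An integration by parts gives
\begin{equation}\label{N}
N=2\int_0^1\Omega\,rA''\,dr,\qquad \Omega(r)=-\,\text{f.p.}\!\int_r^1\frac{\mu A}{s^3}\,ds .
\end{equation}
For the monopole, Eq.~\eqref{A} gives $\Omega=\mu fA'/(2\lambda r^2)>0$. For the dipole, we integrate $(\mu f\Psi')'=(2-\beta+\beta f)\mu A/r^3$ over $(0,1)$ and get $(2-\beta)\Omega(0)=\beta\int_0^1\mu fAr^{-3}dr>0$. Since $\Omega$ increases, it is again positive. Thus $N>0$ in both cases.

Next, we put $p=y+2$ for the monopole and $p=y$ for the dipole. Both are positive by Sec.~\ref{s32}. Eq.~\eqref{Ric} gives
\begin{equation}\label{Np}
\mathcal Np=fp^2+2\lambda r\quad(\ell=0),\qquad \mathcal Np=fp^2+2-2\lambda r\quad(\ell=1).
\end{equation}
For the dipole, $\langle\mathcal Np\rangle=0$ reads $(2-2\lambda)\langle1\rangle=\int_0^1w[fy^2+2\lambda(1-r)]dr$. Hence $\langle1\rangle>0$.

Now we split the perturbation as
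\begin{equation}
\frac1r=H+r^\beta+\Big(1+\frac1\beta\Big)f,\qquad H=\frac1r-1-\frac f\beta .
\end{equation}
A rescaling of $r$ shows that $s[r^\beta]=-\lambda/\beta$. Eq.~\eqref{Ric} gives $E_f=2\ell-2\lambda r(1+y)$, so $s[f]=\lambda-2\ell\langle1\rangle/N$. The function $H$ has a double zero at $r=1$, and it is positive elsewhere because $f\le\beta\ln(1/r)$. The identity $E_H=(rwHp)'/w-Hp(p+2\lambda r/f)$ then yields
\begin{equation}
\langle E_H\rangle=D\equiv\int_0^1wHp\Big(p+\frac{2\lambda r}{f}\Big)dr>0 .
\end{equation}
Adding the three parts, we find the response $s_\ell=s[1/r]$:
\begin{equation}\label{s}
s_\ell=\lambda_\ell-\frac{D+2\ell(1+1/\beta)\langle1\rangle}{N}<\lambda_\ell .
\end{equation}

For $\beta=1$ we have $y=1$, $w=r^2(1-r)^{-3/2}$ and $H=(1-r)^2/r$. The integrals are Beta functions: $\langle1\rangle=16/3$, $N=128/5$, and $D=36/5$ or $28/15$ for $\ell=0$ or $1$. Therefore
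\begin{equation}\label{s1}
s_0=\frac{15}{32},\qquad s_1=-\frac{5}{32}\qquad(\beta=1).
\end{equation}

\subsection{Sign for the dipole}

Let $1<\beta<2$. Subtracting $\langle\mathcal Np\rangle=0$, we rewrite Eq.~\eqref{s} as $-\beta Ns_1/2=\langle Z\rangle$, with
\begin{equation}
Z=\beta-1+\lambda r(2-\beta-\beta y)-fy^2-\frac\beta2Hy\Big(y+\frac{2\lambda r}{f}\Big).
\end{equation}
At the horizon, $Z(1)=-Q/[2v(1+v)]$, which is positive by Eq.~\eqref{Q}. Since
\begin{equation}
\langle Z\rangle=Z(1)\langle1\rangle+\int_0^1w\,[Z(1)-Z]\,dr,
\end{equation}
it suffices to show that $Z\le Z(1)$.

Put $\xi=f/(1-r)$. Taylor's formula gives $\beta(1-r)-f\ge\beta(\beta-1)(1-r)^2/2$, and hence
\begin{equation}
\frac{\beta rH}{f}=1-r+\frac{\beta(1-r)-f}{f}\ge(1-r)\Big[1+\frac{\beta(\beta-1)}{2\xi}\Big].
\end{equation}
Using $y\ge y_1$ and $\lambda<1$, we obtain
\begin{equation}
\frac{Z(1)-Z}{1-r}\ge\lambda y_1\Big[\xi y_1+\frac{\beta(\beta-1)}{2\xi}-(\beta-1)\Big].
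\end{equation}
The first two terms in the bracket add up to at least $\sqrt{2\beta(\beta-1)y_1}$. This exceeds $\beta-1$ because $y_1>1/4$. We conclude that
\begin{equation}\label{sd}
s_1<0\qquad\text{for }1\le\beta<2 .
\end{equation}

\subsection{Sign for the monopole}

Let $\beta<1$. From Sec.~\ref{s32} we know that $4/3<k<3/2$ and $3\le p\le p_1=k/(k-1)$.

First we take $\beta\ge1/2$. Eq.~\eqref{Np} gives $\mathcal N(p/r)=2\lambda+fp(p-1)/r$. So $Ns_0=\lambda N-D=\langle Z\rangle$, where now
\begin{equation}
Z=2\lambda r(p-1)+Hp\Big(p+\frac{2\lambda r}{f}\Big)-(p_1-1)\Big[2\lambda+\frac{fp(p-1)}{r}\Big],\qquad Z(1)=0 .
\end{equation}
From $f\ge\beta(1-r)$ we get $rH\le(1-r)^2$ and $rH/f\le(1-r)/\beta$. We also have $k\le p/2$, $(p_1-1)(p-1)\ge4p/3$ and $f\ge1-\sqrt r$. Hence
\begin{equation}
\frac{rZ}{(1-r)p^2}\le1-\frac r2-\frac{4}{3(1+\sqrt r)} .
\end{equation}
With $x=\sqrt r$, the right side is negative exactly when $3x^3+3x^2-6x+2>0$. Since $x^3\ge(3x-1)/4$, this polynomial is at least $3x^2-15x/4+5/4$, which is positive. Thus $Z<0$ on $(0,1)$, and $s_0>0$.

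Next we take $\beta\le1/20$ and put $m=rA''/A'$. Eq.~\eqref{N} gives
\begin{equation}\label{small}
Ns_0=\int_0^1wp^2\Big[fm-H\Big(1+\frac{2\lambda r}{fp}\Big)\Big]dr .
\end{equation}
By Eq.~\eqref{B}, $m$ satisfies
\begin{equation}
f(\dot m+m^2-2m)+2(\dot f+\lambda r)m+c_0r^\beta=0,\qquad m_1\equiv m(1)=\frac{2-\beta}{2-k}.
\end{equation}
The residual $S$ of the constant $m_1$ is again a combination of $1$, $r^\beta$ and $r$. It vanishes at $r=1$ and has a positive coefficient of $r$. Moreover,
\begin{equation}
[\mu f^2A'r^{m_1-2}(m-m_1)]'=-\mu fA'r^{m_1-3}S,
\end{equation}
and the bracket vanishes at both ends. The argument leading to Eq.~\eqref{pat} therefore gives $m\le m_1$.

With $\tau=\ln(1/r)$, we have $f\le\beta\tau$, $H\ge\tau^2/2$ and $2\lambda/p\ge\beta(k-1)$. Consequently,
\begin{equation}
H\Big(1+\frac{2\lambda r}{fp}\Big)\ge\frac\tau2\big[\tau+(k-1)e^{-\tau}\big]\ge\frac{(k-1)\tau}{2},\qquad fm\le\frac{2\beta\tau}{2-k}.
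\end{equation}
Since $(k-1)(2-k)\ge2/9>4\beta$, the integrand of Eq.~\eqref{small} is negative. In summary,
\begin{equation}\label{sm}
s_0>0\quad\text{for }\tfrac12\le\beta\le1,\qquad s_0<0\quad\text{for }0<\beta\le\tfrac1{20}.
\end{equation}

\section{Black Hole's Quasinormal Modes}\label{s5}

We return to the full metric function \eqref{two}. It is not a small perturbation of $f_0=1-r^\beta$ near the black hole, so the preceding calculation needs justification. We fix $\ell$ and a number $a_0$ with $\lambda_*<a_0<\beta$, and study the strip $0\le\Rea\lambda\le a_0$. All constants below are independent of $\eta$.

\subsection{Low frequencies}\label{s51}

Let $\phi=\psi/r$ be the solution regular at the event horizon, and put $P=rf\phi'/\phi$. Then
\begin{equation}\label{P}
\dot P=L-P+\frac{\lambda^2r^2-P^2}{f}.
\end{equation}
On bounded ranges of $\rho$, the solution depends analytically on the small parameters $\lambda\eta$ and $\eta^\beta$. When both vanish it is positive and nondecreasing, so $P\ge0$. Since $f_\infty\to1$, Eq.~\eqref{P} then gives $P\to\ell$ as $\rho\to\infty$. For $\ell=0$ and $\lambda=0$ we have $P=0$ for every $\eta$.

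When $|f-1|$ and $|\lambda|r$ are small, Eq.~\eqref{P} is close to $\dot P=-(P-\ell)(P+\ell+1)$, and the disc $|P-\ell|\le1/8$ is invariant. We can therefore fix a large $C$ and a small $C_0$ such that, whenever $\eta$ and $|\lambda|\eta$ are small,
\begin{equation}\label{disc}
|P-\ell|\le\frac18\qquad\text{for }C\eta\le r\le\frac{C_0}{\max(1,|\lambda|)} .
\end{equation}
The function $P_0$ of the regular background solution lies in the same disc.

Now let $|\lambda|\le K$ for a fixed $K\ge1$, and put $r_1=C_0/K$. The difference $X=P-P_0$ obeys
\begin{equation}\label{X}
\dot X=-\Big(1+\frac{P+P_0}{f}\Big)X+(\lambda^2r^2-P_0^2)\Big(\frac1f-\frac1{f_0}\Big).
\end{equation}
The first bracket has real part at least $2\ell+2/3$. We also have $|f-f_0|\lesssim G\equiv(\eta/r)[1+\ln(r/\eta)]$. For $\ell\ge1$, integration from $C\eta$ gives $|X|\lesssim G$. For $\ell=0$ we have $P_0=O(r^2)$ and $X(C\eta)=O(\eta)$, so that $|X|\lesssim r^2G+\eta$.

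Let $X_1$ be the solution of the linearized equation
\begin{equation}
\dot X_1=-\Big(1+\frac{2P_0}{f_0}\Big)X_1-\frac{\lambda^2r^2-P_0^2}{rf_0^2}
\end{equation}
which is $O(1/r)$ for $\ell\ge1$ and $O(r)$ for $\ell=0$. The remainder $X-\epsilon X_1$ obeys Eq.~\eqref{X} with a different source. For $\ell\ge1$ that source is
\begin{equation}
O\big(\eta|\ln r|/r+G^2+|\epsilon|G/r\big),
\end{equation}
and the initial value is $O(|\ln\eta|)$. For $\ell=0$ the source is $r^2$ times this bound plus $O(|\epsilon|\eta r)$, and the initial value is $O(\eta)$. Both are propagated to $r_1$ with a factor at most $(r/r_1)^{2\ell+2/3}$. Since $\epsilon=O(\eta|\ln\eta|)$, we obtain
\begin{equation}
P(r_1)=P_0(r_1)+\epsilon X_1(r_1)+O(\eta),
\end{equation}
uniformly for $|\lambda|\le K$.

At the cosmological horizon we normalize the analytic solution by $\Psi(r_c)=\lambda-\kappa_c$, and we call the corresponding field $\phi_c$. This normalization removes the only Frobenius pole with $\Rea\lambda<2\kappa_c$. At $\lambda=\kappa_c$ the solution is nonzero and is the only analytic one, because $U(r_c)\to L-\beta\ne0$. On $[r_1,r_c)$ it depends analytically on $\lambda$, $\epsilon$ and $\eta\bar\alpha$. The modes are thus the zeros of the analytic function
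\begin{equation}\label{W}
W(\lambda)=(rf\phi_c'-P\phi_c)\big|_{r_1}=W_0(\lambda)+\epsilon W_1(\lambda)+O(\eta),
\end{equation}
and the zeros of $W_0$ are the background modes.

Suppose that a variation $(\delta\lambda,\delta\epsilon)$ at $\lambda_\ell$ satisfies $W_0'\delta\lambda+W_1\delta\epsilon=0$. Then the corresponding variation of $y$ is analytic at $r=1$. It is $O(1/r)$ at the origin by the bounds on $X_1$, since $y=(P-\lambda r)/f$ for the dipole and $y+2=\lambda^2r^2/(fP)-\lambda r/f$ for the monopole. Eq.~\eqref{resp} applies and gives $\delta\lambda=s_\ell\,\delta\epsilon$. In particular, $\lambda_\ell$ is a simple zero of $W_0$. By Rouch\'e's theorem, $W$ has exactly one zero nearby, located at
\begin{equation}\label{shift}
\lambda=\lambda_\ell+s_\ell\,\epsilon+O(\eta).
\end{equation}
It is real, because $W$ is real on the real axis.

Finally, for $\ell=0$ and small $\lambda$, the background has $P_0=O(\lambda^2)$ and $r^2f\phi_c'=\lambda\phi_c+O(\lambda^2)$. The zero of $W_0$ at $\lambda=0$ is therefore simple. It continues to the constant field and produces no other mode.

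\subsection{High frequencies}\label{s52}

We now show that the modes in the strip stay bounded as $\eta\to0$. Suppose instead that $|\lambda|\to\infty$ along a sequence of modes. We put $q=\Psi'/\Psi$ and $q_0=U/(f'+2\lambda)$. Eq.~\eqref{Psi} and analyticity at $r_c$ give
\begin{equation}\label{q}
q(r)=q_0(r)+\int_r^{r_c}\frac{(\mu f)(s)}{(\mu f)(r)}\,(q_0'+q^2)\,ds .
\end{equation}
For $r\ge C\eta$ the kernel is bounded by a constant times $[(r_c-s)/(r_c-r)]^{1-\Rea\lambda/\kappa_c}$. The exponent stays away from $-1$, since $a_0<\beta$. For $|\lambda|r\ge1$ we also have $|q_0|\lesssim1/(|\lambda|r^2)$ and $|q_0'|\lesssim1/(|\lambda|r^3)$.

A bound $|q|\lesssim1/(|\lambda|r^2)$ makes the quadratic term in Eq.~\eqref{q} smaller than this bound by a factor $O(1/|\lambda|r)$. The bound therefore continues inward from $r_c$, and for a large constant $C'$ we get
\begin{equation}\label{out}
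\frac1\psi\frac{d\psi}{dr_*}=\lambda\Big[1+O\Big(\frac{1}{|\lambda|^2r^2}\Big)\Big]\qquad\text{for }r\ge\max\Big(C\eta,\frac{C'}{|\lambda|}\Big).
\end{equation}
After passing to a subsequence, there are three cases.
\begin{itemize}
\item If $|\lambda|\eta\to\infty$, we apply Eq.~\eqref{q} from the event horizon, in the variable $\rho$ and with $\lambda$ replaced by $-\lambda$. The kernel is bounded because $a_0<\kappa_h$. The logarithmic derivative at $r=C\eta$ is then $-\lambda[1+o(1)]$, which contradicts Eq.~\eqref{out}.
\item If $\lambda\eta\to i\nu\ne0$, the mode converges to the ingoing solution of real frequency in the metric $f_\infty$. Its flux is conserved, so the imaginary part of its logarithmic derivative has the sign of $-\nu$ everywhere. At large $\rho$, Eq.~\eqref{out} gives the opposite sign.
\item If $|\lambda|\eta\to0$, we use the variable $x=|\lambda|r$. The normalized modes converge to a nonzero solution of $\psi_{xx}=(L/x^2-1)\psi$. Eq.~\eqref{disc} selects the regular solution $xj_\ell(x)$, whose logarithmic derivative is real. At large $x$, Eq.~\eqref{out} makes it close to $\pm i$.
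\end{itemize}
Each case is impossible. Hence all modes in the strip satisfy $|\lambda|\le K$ for some $K$, once $\eta$ is small.

\subsection{Slowest mode}\label{s53}

For $\ell\le\ell_{\max}$, the background has finitely many modes in the strip with $|\lambda|\le K$. We decrease $a_0$ so that none has $\lambda_*<\Rea\lambda\le a_0$. By Eqs.~\eqref{lstar} and \eqref{W} and Hurwitz's theorem, the only nonconstant black hole modes with $\Rea\lambda\le a_0$ are then those of Eq.~\eqref{shift}. Restoring units, we arrive at the main result.

\emph{Fix $M>0$, $\alpha>-2M$, $-1<\omega_q<-1/3$ and $\ell_{\max}\ge1$. For all sufficiently small $\sigma$, the slowest nonconstant mode with $\ell\le\ell_{\max}$ is purely damped. For $\omega_q\ne-2/3$ its rate is
\begin{equation}\label{main}
\gamma=\frac{\lambda_*}{r_0}+s\,\frac{\alpha}{r_0^2}\ln\frac{r_0}{M}+O\Big(\frac{M}{r_0^2}\Big),\qquad r_0=\sigma^{1/(1+3\omega_q)} .
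\end{equation}
The mode is a monopole, with $s=s_0$, for $\omega_q>-2/3$, and a dipole, with $s=s_1$, for $\omega_q<-2/3$. The numbers $\lambda_*$ and $s$ depend only on $\omega_q$ and have the properties listed in Table~\ref{tab}. For $\omega_q=-2/3$,
\begin{equation}\label{main23}
\gamma=\frac{3\sigma}{4}-\sigma^2\ln\Big(\frac{1}{\sigma M}\Big)\times
\begin{cases}5\alpha/32,&\alpha\ge0\\ 15|\alpha|/32,&\alpha<0\end{cases}\ +\ O(M\sigma^2).
\end{equation}}

Eq.~\eqref{main23} follows by taking the smaller of the two rates \eqref{shift}, with the coefficients \eqref{s1}. The table collects Eqs.~\eqref{b0}, \eqref{b1}, \eqref{sd} and \eqref{sm}, and the bound $\lambda_1<3\beta/4$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
\hline\hline
State parameter & $\ell$ & $k=2\lambda_*/\beta$ & $s$ & Decay for $\alpha>0$\\ \hline
$-1<\omega_q<-2/3$ & 1 & $\frac{2+\beta}{2\beta}<k<\min(\frac32,\frac2\beta)$ & $<0$ & slower\\
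$\omega_q=-2/3$ & 1 & $\frac32$ & $-\frac5{32}$ & slower\\
$-2/3<\omega_q\le-1/2$ & 0 & $\frac{4-\beta}{3-\beta}<k<\frac32$ & $>0$ & faster\\
$-1/2<\omega_q<-0.35$ & 0 & $\frac{4-\beta}{3-\beta}<k<\frac32$ & Eq.~\eqref{s} & not determined\\
$-0.35\le\omega_q<-1/3$ & 0 & $\frac{4-\beta}{3-\beta}<k<\frac32$ & $<0$ & slower\\
\hline\hline
\end{tabular}
\caption{The slowest mode for weak quintessence and $\alpha>0$. The last column compares with $\alpha=0$ at the same $M$ and $\sigma$. For $\alpha<0$ its entries are reversed, except at $\omega_q=-2/3$.}
\label{tab}
\end{table}

We note that the leading term of Eq.~\eqref{main} contains neither $M$ nor $\alpha$. Ref.~\cite{HL} uses the four values $\omega_q=-0.35$, $-0.55$, $-0.75$ and $-0.95$. In the weak quintessence limit, a positive $\alpha$ accelerates the slowest decay only for the second of them. Moreover, Eq.~\eqref{kc} gives
\begin{equation}
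\frac{\gamma}{\kappa_c}=k\Big[1-\Big(1-\frac{s}{\lambda_*}\Big)\frac{\alpha}{r_0}\ln\frac{r_0}{M}+O\Big(\frac{M}{r_0}\Big)\Big].
\end{equation}
Since $s<\lambda_*$ by Eq.~\eqref{s}, a positive $\alpha$ lowers this ratio for every state parameter. As $\omega_q\to-1$, the table gives $k\to1$, in agreement with the de Sitter dipole \cite{Cardoso,HX}.

\subsection{Finite quintessence strength}

A slow monopole can also be located without taking a limit. We assume only that
\begin{equation}\label{cond}
2\kappa_c<\kappa_h,\qquad r_cf''(r_c)>f'(r_c).
\end{equation}
We examine the resonant values $\lambda=\kappa_c$ and $2\kappa_c$, which are familiar from pole skipping \cite{BDV}.

The ingoing monopole is $\phi_h=e^{-\lambda r_*}R_h$ with $R_h(r_h)=1$, and it satisfies $(r^2fR_h'/\mu)'=2\lambda rR_h/\mu$. For $0<\lambda<\kappa_h$ the flux $r^2fR_h'/\mu$ vanishes at $r_h$, so it is positive and increasing. Let $\phi_d\sim e^{-\lambda r_*}$ be the solution decaying at $r_c$. The Wronskian $r^2f(\phi_h\phi_d'-\phi_h'\phi_d)$ equals minus the flux at $r_c$, and is therefore negative throughout this range.

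The outgoing monopole is $e^{\lambda r_*}R$ with $R(r_c)=1$. It is continuous in $\lambda$ on $(\kappa_c,2\kappa_c)$, and its Frobenius coefficients satisfy
\begin{equation}
R'(r_c)=-\frac{\lambda}{r_c(\lambda-\kappa_c)},\qquad
\lim_{\lambda\to2\kappa_c}(2\kappa_c-\lambda)R''(r_c)=-\frac{r_cf''(r_c)-f'(r_c)}{r_c^2}.
\end{equation}
After multiplication by $(\lambda-\kappa_c)(2\kappa_c-\lambda)$, it tends to a positive multiple of $\phi_d$ at the lower end of the interval, and to a negative multiple at the upper end. Its Wronskian with $\phi_h$ must vanish in between. Hence Eq.~\eqref{cond} guarantees a purely damped mode with $\kappa_c<\lambda<2\kappa_c$.

As an example, we take $M=1$, $\sigma=0.1$, $\alpha=0.2$ and $\omega_q=-0.55$ from \cite{HL}. Substitution in $f$ gives $r_h\simeq1.83$, $r_c\simeq33.0$, $\kappa_h\simeq0.24$ and $2\kappa_c\simeq0.018$. The second condition in Eq.~\eqref{cond} also holds, with $r_c^2f''-r_cf'\simeq0.74$. The smallest damping rate tabulated in \cite{HL} for these parameters is $0.091$. The black hole thus has a mode that lives about five times longer, or more.

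\section{Conclusions}\label{s6}

We identified the slowest scalar mode of the Schwarzschild black hole with PFDM and weak quintessence. We first showed that the quintessence background has a purely damped leading mode for every state parameter, and that its multipole changes at $\omega_q=-2/3$. We then derived its response to dark matter and proved that it remains the slowest mode when the black hole is present.

The faster damping reported in \cite{HL,Dogan} describes the photon sphere ringing, and our result does not contradict it there. It does not extend to the slowest decay. That decay takes place on the scale of the cosmological horizon, and a positive $\alpha$ slows it for all $\omega_q\le-2/3$ and for $\omega_q\ge-0.35$.

Three limitations remain. The required smallness of $\sigma$ is not explicit and may depend on $\ell_{\max}$. The coefficient $s_0$ changes sign within $-1/2<\omega_q<-0.35$, and we have not located where. Finally, we treated a test scalar field; gravitational perturbations would require a model for the response of the two fluids.

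\section*{Data Availability Statements}

No data were generated for this work.

\end{document}
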